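# Sharp growth of the conjugacy diameters of arithmetic Chevalley groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the ring of $S$-integers of a global field. We prove that the generalized conjugacy diameter $\Delta_k$ lies between $nk$ and $(n+C)k$ for $\mathrm{SL}_n(R)$ and $\mathrm{Spin}_{2n}(R)$, and between $2nk$ and $(2n+C)k$ for $\mathrm{Sp}_{2n}(R)$ and $\mathrm{Spin}_{2n+1}(R)$. Here $C$ is an absolute constant. We also prove $\Delta_k(G(\Phi,R))\le Ck\operatorname{rank}\Phi$ for every irreducible root system of rank at least two. This sharpens a theorem of Trost, extends it to types $B$ and $D$, and answers his question about uniformity in the field.

## 1. Introduction

For a subset $T$ of a group $G$, let $\|h\|_T$ be the least number of conjugates of elements of $T\cup T^{-1}$ whose product is $h$. Put $\|G\|_T=\sup_h\|h\|_T$. Kędra, Libman and Martin [KLM] defined
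$$\Delta_k(G)=\sup\{\|G\|_T : |T|\le k,\ T\text{ normally generates }G\},$$
where $\sup\emptyset=-\infty$.

An *arithmetic ring* is the ring $R$ of $S$-integers of a global field $K$, where $S$ is a finite nonempty set of places containing the archimedean ones. We write $G(\Phi,R)$ for the simply connected Chevalley group of a reduced irreducible root system $\Phi$ of rank $\ell\ge2$. In particular, spin groups are split.

### Previous results

For number rings of class number one, [KLM] proved $\Delta_k(\mathrm{SL}_n(R))\le(4n+51)(4n+4)k$. Trost obtained bounds linear in $k$ for all $\Phi$ [T1], and explicit bounds for symplectic groups [T2]. The best previous result known to me is [T3, Theorem 1.2]. For $\Phi$ of type $A,C,E,F$ or $G$, it gives
$$k\ell\le\Delta_k(G(\Phi,R))\le (D(K)+Ck)\,\ell, \tag{1.1}$$
provided $k$ is large enough for a normally generating set to exist.

The term $D(K)$ depends on the field. In the explicit form of (1.1), the coefficient of $k\ell$ is $48$ in type $A$ and $6912$ in type $C$. Trost asks [T3, Conjecture 5.2] whether
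$$F(n)=\sup\{\Delta_k(\mathrm{SL}_{n+2}(\mathcal O_K))/k : K\text{ a number field},\ k\ge1\}$$
grows faster than linearly. The upper bound given there is quadratic.

Over fields, sharp results are known. For $n\ge3$, the diameter of $\mathrm{SL}_n$ over a field is $n$ or $n+1$; see Lev [L] and Cooke [C].

### New results

**Theorem A.** There is an absolute constant $C$ such that the following hold for every arithmetic ring $R$ and every $k\ge1$.

1. For every $\Phi$ of rank $\ell\ge2$, we have $\Delta_k(G(\Phi,R))\le Ck\ell$.
2. If $G=\mathrm{SL}_n(R)$ with $n\ge3$, or $G=\mathrm{Spin}_{2n}(R)$ with $n\ge4$, then
$$nk\le\Delta_k(G)\le(n+C)k.$$
3. If $G=\mathrm{Sp}_{2n}(R)$ or $G=\mathrm{Spin}_{2n+1}(R)$ with $n\ge3$, then
$$2nk\le\Delta_k(G)\le(2n+C)k.$$

This improves (1.1) in three ways:

- It gives the exact leading term in every classical family. The ratio of the two bounds tends to $1$ with the rank, uniformly in $k$ and $R$.
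- It removes the dependence on $K$, also for $C_2$ and $G_2$. In particular, $F(n)=n+O(1)$.
- It includes types $B$ and $D$.

The lower bounds adapt the known argument of [KLM, T2], so the main content is the upper bounds. We do not compute $C$, and some of the constants we quote are not explicit.

The upper bounds in (2) and (3) follow from an estimate for individual elements. Let $r(h)$ be the rank of $h-1$ on the natural module, which is the vector representation for spin groups. Put $\kappa=2$ for $\mathrm{Spin}_{2n}$ and $\kappa=1$ otherwise.

**Theorem B.** There is an absolute constant $C$ with the following property. If $G$ is as in Theorem A(2) or (3), and the finite set $T$ normally generates $G$, then
$$\|h\|_T\le |T|\,\big(r(h)/\kappa+C\big)\qquad\text{for all }h\in G.$$

For example, the length of $h\in\mathrm{SL}_n(\mathbb Z)$ with respect to the conjugates of $E_{12}(\pm1)$ lies between $r(h)$ and $r(h)+C$.

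The proof has three steps. First, one product of conjugates of the elements of $T$ is already a normal generator (§3). Second, a commutator $w$ of this generator has the same small rank modulo every prime (§6). Third, up to an error of bounded rank, every element is a product of conjugates of $w$ in which almost no rank is wasted (§§4–5). Types $C_2$ and $G_2$ are treated in §8.

## 2. Conventions and quoted results

Throughout, $R$ is an arithmetic ring. It is a Dedekind domain with infinitely many maximal ideals, which we call *primes*. Its residue fields are finite, and only finitely many have any given size. "Bounded" and $O(\cdot)$ refer to absolute constants.

Write $\mathbf G=G(\Phi,-)$ and $G=\mathbf G(R)$, and let $x_\alpha(a)$ denote the root elements. These generate $\mathbf G(F)$ for every field $F$. So $G\to\prod_i\mathbf G(R/\mathfrak p_i)$ is onto for any finite set of primes. If $\Phi\ne C_2,G_2$, then $\mathbf G(F)$ is perfect and is simple modulo its centre [St].

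Call $T\subset G$ *nowhere central* if, for every prime $\mathfrak p$, some element of $T$ is noncentral in $\mathbf G(R/\mathfrak p)$. Every normally generating set is nowhere central. We use three results.

**(I1)** [KPV, Theorem A]. Every element of $G$ is a product of at most $c_1(\Phi)$ root elements, with $c_1(\Phi)$ independent of $R$.

**(I2)** [T1, Proposition 3.5]. If $\Phi\ne C_2,G_2$ and $T$ is finite and nowhere central, then $\|x_\alpha(a)\|_T\le c_2(\Phi)|T|$ for all $\alpha$ and $a$, with $c_2(\Phi)$ independent of $R$.

**(I3)** [T3, Proposition 4.1]. Let $\Phi=C_2$ or $G_2$, in a fixed faithful matrix representation. The *level generators* of $g\in G$ are the elements $g_{ij}$ and $g_{ii}-g_{jj}$ with $i\neq j$. There are absolute constants $c_3,e$ such that
$$\|x_\alpha((y^2+y)t^ez)\|_{\{g\}}\le c_3$$
for every level generator $t$ of $g$, every root $\alpha$ and all $y,z\in R$.

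By (I1) and (I2), if $\Phi\ne C_2,G_2$, then every finite nowhere central set $T$ normally generates $G$, and
$$\|G\|_T\le c_1(\Phi)c_2(\Phi)|T|. \tag{2.1}$$

## 3. From $k$ generators to one

The next lemma is a form of the arithmetic purity of strong approximation; see [CLX] for number fields. We give a direct proof that works for all arithmetic rings.

**Lemma 3.1.** Let $X$ be $\mathbb A^m$ or $\mathbf G^k$ over $R$, and let $Z\subset X$ be a closed subscheme. Suppose that

1. $Z(\bar K)$ is empty or has codimension at least $2$;
2. $Z(R/\mathfrak p)\ne X(R/\mathfrak p)$ for every prime $\mathfrak p$.

Then some $a\in X(R)$ lies outside $Z$ modulo every prime.

*Proof.* First let $X=\mathbb A^m$. We prove a stronger statement by induction on $m$. We may also prescribe the reductions of $a$, outside $Z$, at a finite set $\Sigma$ of primes, and require $f(a)\neq0$ for a given nonzero polynomial $f$ over $K$. The case $m=0$ is trivial.

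Let $f_1,\dots,f_s$ define $Z$, and regard them as polynomials in the last variable. Their coefficients define a closed subscheme $Z'\subset\mathbb A^{m-1}$. It satisfies both hypotheses because $Z'\times\mathbb A^1\subset Z$. Using (2), enlarge $\Sigma$ to contain every prime with $|R/\mathfrak p|\le\max_i\deg f_i$.

By (1), the projection of $Z(\bar K)$ is not dense in $\mathbb A^{m-1}$. By induction, we can therefore choose $a'\in R^{m-1}$ outside this projection, avoiding $Z'$ modulo every prime, with the prescribed reductions, and with $f(a',\cdot)\ne0$.

The polynomials $f_i(a',\cdot)$ have no common root in $\bar K$, so the ideal they generate contains some $0\ne c\in R$. At primes not dividing $c$, any last coordinate avoids $Z$. If $\mathfrak p\mid c$ and $\mathfrak p\notin\Sigma$, then some $f_i(a',\cdot)$ is nonzero modulo $\mathfrak p$ and has degree less than $|R/\mathfrak p|$. Hence it has a nonroot in $R/\mathfrak p$. The Chinese remainder theorem gives infinitely many suitable last coordinates, and one of them has $f(a)\ne0$.

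Now let $X=\mathbf G^k$. By the Bruhat decomposition, some product of root subgroups defines a morphism $\mu:\mathbb A^m\to X$ that is onto on points over every field. Over $\bar K$, choose a dense open $\Omega\subset\mathbb A^m$ on which all nonempty fibres of $\mu$ have dimension $m-\dim X$.

The preimage of $Z$ under $(x,y)\mapsto\mu(x)\mu(y)$ has codimension at least $2$ in both $\Omega\times\mathbb A^m$ and $\mathbb A^m\times\Omega$. The complement of their union also has codimension at least $2$. So the affine case applies to this preimage. ∎

**Proposition 3.2.** Let $\Phi\ne C_2,G_2$. If $\{g_1,\dots,g_k\}$ is nowhere central, then so is some product $\prod_{i=1}^k a_ig_ia_i^{-1}$ with $a_i\in G$. In particular, $\Delta_k(G)\le k\Delta_1(G)$.

*Proof.* Let $Z\subset\mathbf G^k$ be the locus where the product is central. Some $g_j$ is noncentral over $\bar K$. Its centralizer has codimension at least $2$, as does every proper closed subgroup of a simple group of rank at least $2$. With the other coordinates fixed, $Z$ confines $a_j$ to finitely many cosets of this centralizer. This gives hypothesis (1) of Lemma 3.1.

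Let $F$ be a residue field. If all the products were central in $\mathbf G(F)$, then all conjugates of each $g_i$ would agree modulo the centre. The central quotient is nonabelian simple, so every $g_i$ would be central, a contradiction. This gives hypothesis (2). ∎

## 4. Classical groups and Wall forms

### Notation

We treat $\mathrm{SL}_n$, $\mathrm{Spin}_{2n+1}$, $\mathrm{Sp}_{2n}$ and $\mathrm{Spin}_{2n}$ together, as types $A,B,C,D$. In the lemmas and propositions of §§4–6, $n$ exceeds a sufficiently large absolute constant.

Let $H$ be free with basis $e_1,f_1,\dots,e_n,f_n$. Put $V=Re_0\oplus H$ in type $B$ and $V=H$ otherwise. Let $\epsilon=-1$ in types $A,C$ and $\epsilon=1$ in types $B,D$. For $v=x_0e_0+\sum(x_ie_i+y_if_i)$, with $x_0=0$ outside type $B$, set
$$\omega_V(v,v')=x_0x_0'+\sum_{i=1}^n x_iy_i',\qquad b(v,v')=\omega_V(v,v')+\epsilon\,\omega_V(v',v),\qquad q(v)=\omega_V(v,v).$$
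Conditions involving $q$ apply only in types $B$ and $D$.

**Convention in type $A$.** Grade $V$ by $V^+=\langle e_i\rangle$ and $V^-=\langle f_i\rangle$. All auxiliary modules $E=E^+\oplus E^-$, submodules and linear maps are graded. Bilinear forms vanish on $E^+\times E^+$ and on $E^-\times E^-$, and $(E^*)^\pm=(E^\mp)^*$. Rank means total rank.

Let $U$ be the isometry group of $V$; in type $A$ it is $\mathrm{GL}_n(R)$. Let $\pi:G\to U$ be the natural map, which we often omit from the notation. We have
$$[U,U]\subset\pi(G). \tag{4.1}$$
This is clear in types $A$ and $C$. In types $B$ and $D$, the group $\pi(G)$ is the kernel of the connecting homomorphism $\mathrm{SO}(V)\to H^1_{\rm fppf}(R,\mu_2)$ of the spin covering [Kn, Ch. IV]. The group $U$ acts on this covering, trivially on $\mu_2$. So $\mathrm{SO}(V)/\pi(G)$ is central in $U/\pi(G)$. Its index is at most $2$, so $U/\pi(G)$ is abelian.

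Write $\operatorname{rk}h$ for the rank of $1-h$ on $V_K$. Put $\rho=2$ in types $A,D$ and $\rho=1$ in types $B,C$. The natural module is $V^+$ in type $A$ and $V$ otherwise, so
$$\operatorname{rk}(h)/\rho=r(h)/\kappa.$$
We say that $h$ has *constant rank $d$* if $1-h$ has rank $d$ over $K$ and modulo every prime.

### Wall forms

We recall Wall's construction [W]; see also [MP]. Let $h$ be an isometry of $V_F$, where $F$ is a field, and put $W_h=(1-h)V_F$. Then
$$W_h\cap\operatorname{rad}b=0,\qquad \ker(1-h)=W_h^\perp. \tag{4.2}$$
Indeed, the radical is nonzero only in type $B$ and characteristic $2$, where it is $Fe_0$. There $hv=v+ce_0$ gives $q(hv)=q(v)+c^2$, so $c=0$. The second assertion follows from the first, from $hW_h=W_h$, and from the identity
$$b((1-h)v,hv')=-b(v,(1-h)v').$$

By (4.2), the formula
$$\omega_h(x,(1-h)v)=b(x,v)$$
defines a nondegenerate bilinear form on $W_h$. Direct expansion gives
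$$\omega_h(x,y)+\epsilon\,\omega_h(y,x)=b(x,y),\qquad \omega_h(x,x)=q(x). \tag{4.3}$$

Let $V_m$ be spanned by the basis vectors of index at most $m$. The elements of $G$ fixing $e_i,f_i$ for all $i>m$ form the standard subgroup $G_m$, which is the group of the same type with $n$ replaced by $m$.

**Lemma 4.1.** Let $n\ge2r+2$. Every submodule of $V$ of rank at most $r$ is moved into $V_{2r+2}$ by some element of $G$. Every $h\in G$ with $\operatorname{rk}h\le r$ is conjugate into $G_{2r+2}$.

*Proof.* By Steinitz's theorem, if $N>r$, a submodule of $R^N$ of rank at most $r$ can be moved into the first $r+1$ coordinates by $\mathrm{SL}_N(R)$. Using the Levi subgroup $\mathrm{SL}_n(R)$ of $G$, apply this to the projection of our submodule on $\langle e_1,\dots,e_n\rangle$. Then apply it to the projection on $\langle f_{r+2},\dots,f_n\rangle$, using $\mathrm{SL}_{n-r-1}(R)$.

For the second assertion, apply the first to $(1-h)V$ and use (4.2). ∎

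### Frames

A *form module* $(E,\omega)$ is a finitely generated projective $R$-module with an $R$-valued bilinear form. No symmetry is assumed. It is *unimodular* if $\omega$ induces an isomorphism $E\to E^*$.

A *frame* for $(E,\omega)$ is a linear map $\phi:E\to V$ satisfying
$$b(\phi x,\phi y)=\omega(x,y)+\epsilon\,\omega(y,x),\qquad q(\phi x)=\omega(x,x).$$
It is *primitive* if the map $V\to E^*$, $v\mapsto b(\phi(\cdot),v)$, is onto.

Every linear map $E\to V$ is a frame for the pullback of $\omega_V$. A sum of frames with mutually orthogonal images is a frame for the sum of their forms.

If $\phi$ is a frame for a unimodular form $\omega$, define
$$s_\phi(v)=v-\phi(\xi),\quad\text{where }\ \omega(x,\xi)=b(\phi x,v)\ \text{ for all }x\in E. \tag{4.4}$$
The frame identities show that $s_\phi$ preserves $b$ and $q$. Its inverse is given by the same construction for the form $\epsilon\,\omega(y,x)$. Thus $s_\phi\in U$, and $as_\phi a^{-1}=s_{a\phi}$ for $a\in U$.

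A *block* is the span of the $e_i,f_i$ for $i$ in a set of $18$ indices from $\{1,\dots,n\}$.

**Lemma 4.2.**

1. Every form module of rank at most $8$ has a primitive frame with image in any given block.
2. Suppose $E=E_1\oplus E_2$, both summands are unimodular, and $\omega(E_2,E_1)=0$. If $\phi$ is a frame with restrictions $\phi_1,\phi_2$, then $s_\phi=s_{\phi_1}s_{\phi_2}$.
3. If $w\in U$ has constant rank $d$, then $w=s_\phi$ for a primitive frame of a unimodular form module of rank $d$.

*Proof.* (1) Split the indices of the block into two sets $I,I'$ of size $9$. The module $E$ has a split embedding $\alpha$ into $\langle e_i\ (i\in I),\ f_j\ (j\in I')\rangle$. Hence there is a map $\beta$ from $E^*$ to $\langle f_i\ (i\in I),\ e_j\ (j\in I')\rangle$ with $b(\alpha x,\beta\lambda)=\lambda(x)$. Then $x\mapsto\alpha x+\beta(\omega(\cdot,x))$ is a frame. Pairing with the image of $\beta$ shows that it is primitive.

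(2) Write $\xi=\xi_1+\xi_2$ in (4.4). Testing against $x\in E_2$ gives $s_{\phi_2}v=v-\phi\xi_2$. For $x\in E_1$ we have $\omega(x,\xi_2)=b(\phi x,\phi\xi_2)$, so $\omega(x,\xi_1)=b(\phi x,s_{\phi_2}v)$. Therefore $s_{\phi_1}s_{\phi_2}v=v-\phi\xi$.

(3) The module $P=(1-w)V$ is a direct summand of $V$ of rank $d$. The form $\omega_w$ is $R$-valued on $P$, and it reduces modulo each prime to the Wall form of the reduction of $w$. So it is unimodular. By (4.3), the inclusion of $P$ is a frame. In (4.4) we have $\xi=(1-w)v$, which gives both primitivity and $s_\phi=w$. ∎

We need the following version of Witt's theorem.

**Lemma 4.3.** Let $(P,\omega)$ be unimodular of rank at most $4$. Then $G$ acts transitively on its primitive frames.

*Proof.* By Lemma 4.1, we may assume that two given primitive frames both have image in $V_{18}$. Choose disjoint blocks $Y,Y'$ orthogonal to $V_{18}$, and a primitive frame $\phi_2$ with image in $Y$. It suffices to move any primitive frame $\phi_1$ with image in $V_{18}$ to $\phi_2$.

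By primitivity and projectivity, there are maps $\sigma_1:P\to V_{18}$ and $\sigma_2:P\to Y$ with $b(\phi_ip,\sigma_ip')=\omega(p,p')$. The sum $\sigma_1+\sigma_2$ is a frame for some form $\gamma$. Let $\tau$ be a primitive frame for $\omega-\gamma$ with image in $Y'$. Then $\chi=\sigma_1+\sigma_2+\tau$ is a frame for $\omega$, and
$$b(\phi_ip,\chi p')=\omega(p,p')\qquad(i=1,2).$$

Put $\delta_i=\phi_i-\chi$. Expanding shows that $\delta_i$ is a frame for $\omega$ and that $b(\delta_ip,\phi_ip')=\omega(p,p')$. The frame $\delta_i$ is primitive because $\tau$ is. By (4.4), we have $s_{\delta_i}\phi_i=\phi_i-\delta_i=\chi$. Hence
$$\phi_2=s_{\delta_2}^{-1}s_{\delta_1}\phi_1.$$

This proves that $U$ is transitive on primitive frames. In particular, $s_{\delta_1}$ and $s_{\delta_2}$ are conjugate in $U$. So $s_{\delta_2}^{-1}s_{\delta_1}$ is a commutator, and it lies in $\pi(G)$ by (4.1). ∎

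## 5. Factorization up to bounded rank

The *defect* of a form module is the maximum, over all primes $\mathfrak p$, of the nullity of its form modulo $\mathfrak p$. Passing to a direct summand of corank $c$ increases the defect by at most $c$.

A general $h$ does not have constant rank. Its Wall form is nevertheless almost unimodular on a suitable lattice.

In type $B$, embed $V$ in the split quadratic module $\tilde V$ of rank $2n+2$ by $e_0\mapsto e_{n+1}+f_{n+1}$. The inclusion of spin groups extends the action of $G$ to $\tilde V$. In the other types put $\tilde V=V$. In all cases $b$ is unimodular on $\tilde V$.

**Lemma 5.1.** Let $h\in G$ and $W=(1-h)\tilde V_K$. There is a lattice $E_h\subset W\cap\tilde V$, spanning $W$, on which $\omega_h$ is $R$-valued and has defect at most $2$.

*Proof.* Write $\omega=\omega_h$. This form is $R$-valued on $(1-h)\tilde V$. Choose $E=E_h$ maximal among the lattices between $(1-h)\tilde V$ and $W\cap\tilde V$ on which $\omega$ is $R$-valued. A lattice can be modified at a single prime, so $E$ stays maximal after localization.

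Localize at a prime with uniformizer $\varpi$, and put
$$N=\{x\in E:\omega(x,E)\subset\varpi R\}.$$
Let $x\in N$. Then $b(x,\tilde V)=\omega(x,(1-h)\tilde V)\subset\varpi R$, so $x/\varpi\in\tilde V$. By (4.3), also $\omega(E,x)\subset\varpi R$. It follows that
$$Q(x)=\varpi^{-1}\omega(x,x)\bmod\varpi$$
is a well-defined quadratic form on $N/\varpi E$.

If $Q(x)=0$ with $x\notin\varpi E$, then $\omega$ is integral on $E+Rx/\varpi$, contradicting maximality. Outside type $A$, the form $Q$ is therefore anisotropic. The residue field is finite, so $\dim N/\varpi E\le2$.

In type $A$, the maximality argument applies to homogeneous $x$. All such $x$ have $Q(x)=0$, so $N=\varpi E$. ∎

Fix a unimodular form module $(P,\omega_0)$ of rank $d$, with $1\le d\le4$. For maps $x,y$ from $P$ to a form module $(E,\omega)$, write $(x|y)$ for the form $(p,p')\mapsto\omega(xp,yp')$. Call $x,y$ an *auxiliary pair* if
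$$(x|x)=(y|x)=(y|y)=0,\qquad (x|y)=\omega_0.$$

An auxiliary pair lets us split off a copy of $\omega_0$ while keeping an auxiliary pair in the complement. The resulting triangular form with prescribed diagonal is analogous to Sourour's factorization theorem [So].

**Lemma 5.2.** For every $c$ there is $N(c)$ with the following property. Suppose $(E,\omega)$ has defect at most $c$, rank at least $N(c)$, and an auxiliary pair. Then there is $z:P\to E$ with $(z|z)=\omega_0$ such that
$$E'=\{v\in E:\omega(zP,v)=0\}$$
has an auxiliary pair. Moreover, $E=zP\oplus E'$, and $E'$ has the same defect as $E$.

*Proof.* Let $x,y$ be the given pair, and let $E_1$ be the two-sided orthogonal complement of $xP+yP$. It is a direct summand of corank at most $4d$, so its defect is at most $c'=c+4d$.

We first find $u,u':P\to E_1$ with $(u|u')=\omega_0$. Consider $f:E_1\to E_1^*$, $v\mapsto\omega(\cdot,v)$. If $N(c)$ is large, then $f$ has rank at least $d+1$ modulo every prime.

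Write $u'$ as a linear combination of a finite generating set of $\operatorname{Hom}(P,E_1)$. The locus of coefficients for which $fu'$ is not injective has codimension at least $2$ over $\bar K$, and it misses a point over each residue field. By Lemma 3.1, we can make $fu'$ injective modulo every prime, and hence split injective.

Let $\beta:E_1^*\to P$ be a left inverse. Define $u:P\to E_1=E_1^{**}$ by $\lambda(up)=\omega_0(p,\beta\lambda)$. Then $(u|u')=\omega_0$.

In type $A$, choose $u'$ and $\beta$ separately in the two degrees. This is possible because the ranks of $E_1^+$ and $E_1^-$ differ by at most $c'$. So each component of $f$ has rank at least $(\operatorname{rank}E_1-3c')/2$ modulo every prime.

Since $\omega_0$ is unimodular, there are $\theta,\eta\in\operatorname{End}P$ with
$$\omega_0(\cdot,\theta\,\cdot)=\omega_0-(u|u),\qquad \omega_0(\eta\,\cdot,\cdot)=-(u'|u').$$
Put
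$$z=x+y\theta+u,\qquad y'=y-u'+x\eta.$$
Then
$$(z|z)=\omega_0,\qquad (z|x)=0,\qquad (z|y')=(x|y)-(u|u')=0,$$
$$(x|y')=\omega_0,\qquad (y'|x)=0,\qquad (y'|y')=(u'|u')+(x\eta|y)=0.$$
Thus $x,y'$ is an auxiliary pair in $E'$.

Unimodularity of $\omega_0$ gives $E=zP\oplus E'$. The form is block triangular for this decomposition, with an invertible first block, so the defect is unchanged. ∎

**Proposition 5.3.** Let $w\in G$ have constant rank $d$, with $1\le d\le4$. For every $h\in G$ there is a product $h_1$ of at most $\operatorname{rk}(h)/d+3$ conjugates of $w$ such that $\operatorname{rk}(h_1^{-1}h)=O(1)$.

*Proof.* Let $(P,\omega_0)$ be the form module attached to $w$ by Lemma 4.2(3). Choose disjoint blocks $Y_1,Y_2$, and let $H'$ be their orthogonal complement in $H$.

Take $W$ and $E_h$ from Lemma 5.1, and put $E_0=E_h\cap H'$. This is a direct summand of $E_h$ of bounded corank. So $(E_0,\omega_h)$ has bounded defect.

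Give $E=E_0\oplus P\oplus P$ the form
$$\omega\big((v,p_1,p_2),(v',p_1',p_2')\big)=\omega_h(v,v')+\omega_0(p_1,p_2').$$
It has bounded defect, and the two inclusions of $P$ are an auxiliary pair. By Lemma 4.2(1), it has a frame $\phi$ that is the inclusion on $E_0$ and maps $P\oplus P$ into $Y_1$.

Apply Lemma 5.2 repeatedly. We obtain a submodule
$$\Lambda=z_1P\oplus\dots\oplus z_mP\subset E$$
of bounded corank, with $(z_i|z_i)=\omega_0$ and $(z_i|z_j)=0$ for $i<j$. In particular, $\Lambda$ is unimodular. Also
$$md\le\operatorname{rank}E\le\operatorname{rk}h+1+2d.$$

Let $\alpha:P\to Y_2$ be a primitive frame for the zero form. Define $\psi:\Lambda\to Y_2$ by $\psi z_i=\alpha$ for all $i$. Then $\phi'=\phi|_\Lambda+\psi$ is a frame for $\Lambda$, and each $\phi'z_i$ is a primitive frame for $(P,\omega_0)$. By Lemma 4.2(2),
$$s_{\phi'}=s_{\phi'z_m}\cdots s_{\phi'z_1}.$$
By Lemma 4.3, this is $\pi(h_1)$ for a product $h_1$ of $m$ conjugates of $w$ in $G$.

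It remains to compare $h_1$ with $h$. The space $(E_0\cap\ker\psi)_K$ has bounded codimension in $W$. So the vectors $v\in H'_K$ for which
$$\xi:=(1-h)v\in(E_0\cap\ker\psi)_K$$
form a subspace of bounded codimension in $V_K$. For such a $v$, and any $\zeta=(v_0,p_1,p_2)\in\Lambda$, we have
$$\omega(\zeta,\xi)=\omega_h(v_0,(1-h)v)=b(v_0,v)=b(\phi'\zeta,v).$$
The last equality holds because $v$ is orthogonal to $Y_1+Y_2$. By (4.4),
$$h_1v=v-\phi'\xi=v-\xi=hv.$$
Hence $\operatorname{rk}(h_1^{-1}h)$ is bounded. ∎

## 6. A commutator of constant rank

Define $t\in U$ and $P_0=(1-t)V$ as follows. Basis vectors not mentioned are fixed.

- **Types $A,D$:** $te_2=e_2+e_1$ and $tf_1=f_1-f_2$. Here $P_0=\langle e_1,f_2\rangle$.
- **Type $C$:** $tf_1=f_1+e_1$. Here $P_0=\langle e_1\rangle$.
- **Type $B$:** $t$ is the reflection in $v_0=e_1+(-1)^nf_1$. Here $P_0=\langle v_0\rangle$.

In each case $t$ has constant rank $\rho$, and there is $\hat t\in G$ with $\pi(\hat t)=\pm t$. In types $A,C,D$ it is a root element. In type $B$, take the Clifford product
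$$\hat t=v_0\,e_0\prod_{i=1}^n(e_i+f_i)(e_i-f_i).$$
It is even, has norm $1$, and acts as $-t$. These definitions make sense for all $n$ in Theorem A(2) and (3).

We use the following observation.

> $(*)$ If $F$ is a field and $g\in\mathbf G(F)$ is noncentral, then every eigenspace of $g$ on the natural module has codimension at least $\kappa$.

Only type $D$ needs an argument. An eigenspace of codimension $1$ is not totally singular, so its eigenvalue $\lambda$ is $\pm1$. But $\lambda g$ has Dickson invariant zero, so $1-\lambda g$ has even rank [Ta, Ch. 11].

**Proposition 6.1.** If $g\in G$ is nowhere central, there is $w\in G$ of constant rank $2\rho$ with $\|w\|_{\{g\}}\le2$.

*Proof.* **Case 1: over $\bar K$, some eigenspace on the natural module has codimension $\kappa$.**

This eigenspace has more than half the dimension, so its eigenvalue $\lambda$ lies in $K$. The characteristic polynomial then shows that $\lambda\in R^\times$. Outside type $A$, the eigenspace is too large to be totally isotropic, so $\lambda=\pm1$.

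Let $z\in U$ be the central element acting as $\lambda$ on the natural module. Then $z^{-1}\pi(g)$ has rank $\rho$ over $K$. By $(*)$, it has constant rank $\rho$.

By Lemmas 4.2 and 4.3, there are conjugates $g',g''$ of $g$ acting as $zs_{\phi'}$ and $zs_{\phi''}$, where the two frames lie in disjoint blocks. Then $w=g'g''^{-1}$ acts as $s_{\phi'}s_{\phi''}^{-1}$, which has constant rank $2\rho$.

**Case 2: over $\bar K$, all eigenspaces on the natural module have codimension greater than $\kappa$.**

Over a field $F$, call $a\in\mathbf G(F)$ *good* if $aP_0+gaP_0$ has dimension $2\rho$ modulo $\operatorname{rad}b$. The bad elements form a closed subscheme, defined by minors.

Suppose that $a\in G$ is good modulo every prime, and hence also over $K$. Put
$$t_1=a\hat ta^{-1},\qquad t_2=gt_1g^{-1},\qquad w=t_2t_1^{-1}.$$
Then $\|w\|_{\{g\}}\le2$. Up to a common sign, $t_1$ and $t_2$ act as isometries $\tau_1,\tau_2$ for which $1-\tau_1$ and $1-\tau_2$ have the independent images $aP_0$ and $gaP_0$. By (4.2), over $K$ and over every residue field,
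$$\ker(\tau_1-\tau_2)=\ker(1-\tau_1)\cap\ker(1-\tau_2)=(aP_0+gaP_0)^\perp.$$
This space has codimension $2\rho$, so $w$ has constant rank $2\rho$. It remains to check the hypotheses of Lemma 3.1 for the bad locus.

*Codimension over $\bar K$.* Orbit maps have equidimensional fibres, so we may compute codimensions in orbits.

In type $C$, the element $a$ is bad exactly when $ae_1$ is an eigenvector. In type $A$, it is bad exactly when $ae_1$ or $af_2$ is an eigenvector. These conditions have codimension at least $2$.

In type $B$, the orbit of $v_0$ is dense in the $2n$-dimensional affine quadric $q=q(v_0)$. If $a$ is bad, then $v=av_0$ is an eigenvector, or the characteristic is $2$ and $gv=\lambda v+ce_0$ with $c\ne0$. In the latter case $\lambda\ne1$ by (4.2). Then $v$ lies in the sum of $\bar Ke_0$ and the totally singular $\lambda$-eigenspace. So the bad vectors lie in finitely many linear subspaces of dimension at most $2n-1$. Each meets the quadric in dimension at most $2n-2$.

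In type $D$, the plane $P=aP_0$ ranges over the variety of totally singular planes, which has dimension $4n-7$. If $P\cap gP\ne0$, then either $P=\langle v,gv\rangle$ for some $v$, or $P$ contains an eigenvector. Planes of the first kind form a family of dimension at most $2n-2$.

For the second kind, eigenspaces have dimension at most $2n-3$, and totally singular ones have dimension at most $n$. So the singular eigenlines form a variety of dimension at most $2n-5$. Each singular line lies in a $(2n-4)$-dimensional family of totally singular planes. The total dimension is at most $4n-9$.

*A good element over each residue field $F$.*

In types $B$ and $C$, suppose that no element is good. Then $g$ fixes the image of every line $aP_0$ in $V_F/\operatorname{rad}b$. The elements with this property form a proper normal subgroup of $\mathbf G(F)$. So $g$ is central, a contradiction.

In type $A$, choose a nonzero $v\in V_F^+$ that is not an eigenvector. Choose $f\in V_F^-$ with $b(v,f)=0$ and $b(g^{-1}v,f)\ne0$. Then $f$ is not an eigenvector. Any $a\in\mathrm{SL}_n(F)$ taking $(e_1,f_2)$ to $(v,f)$ is good.

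In type $D$, we first find a plane $P_1$, not necessarily singular, with $P_1\cap gP_1=0$. Use the rational canonical form of $g$. If two invariant factors have degree at least $2$, take the span of generators of their cyclic summands.

Otherwise, $V_F=Z\oplus Z'$, where $Z$ is the largest cyclic summand, generated by $v$, and $g$ is scalar on $Z'$. By $(*)$, we have $\dim Z\ge3$. If $\dim Z\ge4$, take $P_1=\langle v,g^2v\rangle$. If $\dim Z=3$, take $P_1=\langle v,gv+v'\rangle$ with $0\ne v'\in Z'$.

Let $Y$ be a complement to $P_1\oplus gP_1$. The space $Y'=Y\cap g^{-1}Y\cap P_1^\perp$ has codimension at most $10$. Since $n$ is large, it contains two orthogonal hyperbolic planes. So there is a linear map $\psi:P_1\to Y'$ with $q(\psi x)=-q(x)$.

The plane $P=\{x+\psi x:x\in P_1\}$ is totally singular, and $P+gP$ maps onto the four-dimensional space $V_F/Y$. The group $\mathbf G(F)$ is transitive on totally singular planes, so a good element exists. ∎

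## 7. Proof of Theorem B and of Theorem A(2), (3)

**Upper bounds.** For bounded $n$, Theorem B follows from (2.1). So let $n$ be large, and put $k=|T|$.

Propositions 3.2 and 6.1 give an element $w$ of constant rank $2\rho$ with $\|w\|_T\le2k$. By Proposition 5.3, we can write $h=h_1h_2$ with
$$\|h_1\|_{\{w\}}\le\frac{\operatorname{rk}h}{2\rho}+3,\qquad \operatorname{rk}h_2=O(1).$$

By Lemma 4.1, there is an absolute $m\ge10$ such that $w$ and $h_2$ are each conjugate into $G_m$. The conjugate of $w$ is nowhere central in $G_m$, because over a field a central element has rank $0$ or at least $2m$. Applying (2.1) to $G_m$ gives $\|h_2\|_{\{w\}}=O(1)$. Therefore
$$\|h\|_T\le2k\Big(\frac{\operatorname{rk}h}{2\rho}+O(1)\Big)=k\Big(\frac{r(h)}{\kappa}+O(1)\Big).$$
This proves Theorem B, and with it the upper bounds in Theorem A(2) and (3).

**Lower bounds.** Now let $n$ be any value allowed in Theorem A. Choose distinct primes $\mathfrak p_1,\dots,\mathfrak p_k$ whose residue fields have at least three elements.

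For $i<k$, choose $g_i\in G$ congruent to $\hat t$ modulo $\mathfrak p_i$ and to $1$ modulo the other $\mathfrak p_j$. Put $g_k=(g_1\cdots g_{k-1})^{-1}\hat t$, which satisfies the corresponding congruences. The product of the $g_i$ is the nowhere central element $\hat t$. So $T=\{g_1,\dots,g_k\}$ normally generates $G$.

Choose $A_i\in\mathrm{SL}_n(R/\mathfrak p_i)$ with no eigenvalue $\pm1$. The companion matrix of $X^n+cX+(-1)^n$ works for all but at most two values of $c$. Choose $h\in G$ whose reduction modulo each $\mathfrak p_i$ is $A_i$, viewed in the Levi subgroup. Then both $h-1$ and $h+1$ have rank at least $2n$ on $V/\mathfrak p_iV$.

Suppose that a word for $h$ contains $m_i$ conjugates of $g_i^{\pm1}$. Modulo $\mathfrak p_i$, the element $\pi(h)$ is then, up to sign, a product of $m_i$ conjugates of $t^{\pm1}$. Subadditivity of rank gives $m_i\rho\ge2n$. Summing over $i$ gives $\|h\|_T\ge2nk/\rho$, as required. ∎

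## 8. Types $C_2$ and $G_2$, and proof of Theorem A(1)

Section 7 covers the classical types other than $B_2=C_2$, and (2.1) covers $E_6,E_7,E_8,F_4$. So let $\Phi=C_2$ or $G_2$, and let $T$ normally generate $G$, with $|T|\le k$. We must show that $\|G\|_T=O(k)$.

Let $J$ be the product of the primes with residue field $\mathbb F_2$. Then $R/J\cong\mathbb F_2^{\,s}$, where $s\ge0$ may be arbitrarily large.

**Step 1. We have $\|x_\alpha(j)\|_T=O(k)$ for all $j\in J$ and all $\alpha$.**

Choose $y_1\in R$ with $y_1^2+y_1\ne0$. By the Chinese remainder theorem, choose $y_2$ so that $y_2^2+y_2$ has the same valuation as $J$ at every prime dividing $y_1^2+y_1$. Then $J=(y_1^2+y_1,\ y_2^2+y_2)$.

The $O(k)$ level generators of the elements of $T$ generate the unit ideal, and so do their $e$-th powers. Hence $j$ is a sum of $O(k)$ terms of the form $(y^2+y)t^ez$. Now apply (I3).

**Step 2. Every $h\in\ker(G\to\mathbf G(R/J))$ is a product of $O(1)$ conjugates of elements $x_\alpha(j)$ with $j\in J$.**

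We first recall why, for $A=\mathbb F_2^{\,m}$, the group $\mathbf G(A)$ is presented by symbols $X_\alpha(a)$ subject to additivity and the Chevalley commutator relations. For $m=1$ this is Steinberg's theorem [St, Ch. 6].

In general, let $\varepsilon_1,\dots,\varepsilon_m$ be the primitive idempotents of $A$. The symbols $X_\alpha(\varepsilon_i)$ generate a quotient $Q_i$ of $\mathbf G(\mathbb F_2)$, and the $Q_i$ generate the presented group. For $i\ne j$, the relations show that $X_\alpha(\varepsilon_i)$ commutes with $X_\beta(\varepsilon_j)$ whenever $\beta\ne-\alpha$.

These $X_\beta(\varepsilon_j)$ already generate $Q_j$. To recover the missing one, conjugate by the Weyl element of a root $\gamma\ne\pm\alpha$ that is not orthogonal to $\alpha$. So the $Q_i$ commute with each other, and the presented group is $\mathbf G(\mathbb F_2)^m=\mathbf G(A)$.

By (I1), write $h=\prod_{i=1}^Lx_{\alpha_i}(a_i)$ with $L$ bounded. The residues $\bar a_i$ generate a Boolean subring $A\cong\mathbb F_2^{\,m}$ of $R/J$ with $m\le2^L$. This bound does not depend on $s$.

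The word $\mathcal W=\prod X_{\alpha_i}(\bar a_i)$ is trivial in $\mathbf G(A)$. Up to isomorphism, there are only finitely many possible pairs $(A,\mathcal W)$. So in the free group, $\mathcal W$ is a product of boundedly many conjugates of defining relators and their inverses.

Choose a lift $\tilde a\in R$ of each $a\in A$, and evaluate words by $X_\alpha(a)\mapsto x_\alpha(\tilde a)$. Changing one parameter in a product of root elements by an element of $J$ multiplies the product by a conjugate of some $x_\alpha(j)$ with $j\in J$.

Each evaluated relator becomes a true relation in $G$ after boundedly many such changes. The evaluation of $\mathcal W$ becomes $h$ after at most $L$ such changes. This proves Step 2.

**Step 3. The group $\mathbf G(R/J)$ has diameter $O(k)$ with respect to the image of $T$.**

This is stated in [T3, Lemma 4.6]; here is a proof. The group is $Q^s$, where $Q=\mathbf G(\mathbb F_2)$ has trivial centre and a simple derived subgroup $Q'$ of index $2$. The quotient $(Q/Q')^s$ is an elementary abelian $2$-group generated by the image of $T$, so its diameter is at most $k$.

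For $1\ne x\in Q$, consider the set $\{axa^{-1}\cdot bx^{-1}b^{-1}:a,b\in Q\}\subset Q'$. It is invariant under conjugation, and it contains $1$ and a nontrivial element. So its $|Q|$-th power is $Q'$.

Now let $g\in T$, and choose conjugators separately in each coordinate. Every element of $(Q')^s$ supported where $g\ne1$ is then a product of $2|Q|$ conjugates of $g^{\pm1}$. These supports cover all coordinates as $g$ ranges over $T$. So the diameter of $Q^s$ is at most $(2|Q|+1)k$.

Finally, $G\to\mathbf G(R/J)$ is onto. By Step 3, every element of $G$ is within distance $O(k)$ of the kernel. By Steps 1 and 2, every element of the kernel has length $O(k)$. This completes the proof of Theorem A. ∎

## References

- **[C]** J. Cooke, *Conjugation diameters and covering numbers within the general linear family over arbitrary fields. I*, arXiv:2611.41032.
- **[CLX]** Y. Cao, Y. Liang, F. Xu, *Arithmetic purity of strong approximation for homogeneous spaces*, arXiv:1701.07259.
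- **[KLM]** J. Kędra, A. Libman, B. Martin, *Strong and uniform boundedness of groups*, J. Topol. Anal. 15 (2023), 707–739.
- **[Kn]** M.-A. Knus, *Quadratic and Hermitian Forms over Rings*, Springer, 1991.
- **[KPV]** B. Kunyavskiĭ, E. Plotkin, N. Vavilov, *Uniform bounded elementary generation of Chevalley groups*, Canad. J. Math. (2024); arXiv:2307.15756.
- **[L]** A. Lev, *The covering number of the group* $\mathrm{PSL}_n(F)$, J. Algebra 182 (1996), 60–84.
- **[MP]** J. McCammond, G. Paolini, *Factoring isometries of quadratic spaces into reflections*, arXiv:2103.02507.
- **[So]** A. R. Sourour, *A factorization theorem for matrices*, Linear Multilinear Algebra 19 (1986), 141–147.
- **[St]** R. Steinberg, *Lectures on Chevalley Groups*, Amer. Math. Soc., 2016.
- **[Ta]** D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.
- **[T1]** A. A. Trost, *Strong boundedness of split Chevalley groups*, Israel J. Math. 252 (2022), 1–46; arXiv:2004.05039.
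- **[T2]** A. A. Trost, *Explicit strong boundedness for higher rank symplectic groups*, J. Algebra 604 (2022), 694–726.
- **[T3]** A. A. Trost, *Stability, bounded generation and strong boundedness*, arXiv:2305.11562.
- **[W]** G. E. Wall, *The structure of a unitary factor group*, Publ. Math. IHÉS 1 (1959).
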